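# A Short Proof of Near-Linear Diameter Approximation in Weighted Planar Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Kadria, Mulzer, and Roditty [arXiv'26] recently showed that the diameter and all two-sided eccentricities of a planar digraph with nonnegative weights can be $(1+\varepsilon)$-approximated deterministically in $O(n\log^{O(1/\varepsilon)}n)$ time. Their proof combines a new separator system, Thorup's distance oracle, and range-maximum queries for every interleaving of two portal lists.

We give a short proof of the same theorem from textbook facts. Up to a small error, two vertices on opposite sides of a separator are far apart exactly when one integer vector dominates another, and all vertices in such pairs are found by sorting.

## 1 Introduction

The *diameter* of a graph is the largest distance between two of its vertices. In general sparse graphs, approximating it within a factor below $3/2$ requires essentially quadratic time under the Strong Exponential Time Hypothesis [RV13].

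Planar graphs allow faster algorithms. Cabello [Cab19] computed their diameter exactly in truly subquadratic time. His bound was improved by Gawrychowski, Kaplan, Mozes, Sharir, and Weimann [GKMSW21], and then by Zheng and Prigan [ZP26]. For undirected planar graphs, Weimann and Yuster [WY15] gave a near-linear-time $(1+\varepsilon)$-approximation, and the dependence on $1/\varepsilon$ was later made polynomial [CS19, LP19]. The directed case was settled by An, Kadria, Mulzer, and Roditty [AKMR26] (see Table 1).

| Graphs | Approximation | Running time | Reference |
|---|---|---|---|
| Directed | Exact | $\tilde O(n^{3/2})$ | [ZP26] |
| Undirected | $1+\varepsilon$ | $\tilde O(n\,\mathrm{poly}(1/\varepsilon))$ | [CS19, LP19] |
| Directed | $1+\varepsilon$ | $O(n\log^{O(1/\varepsilon)}n)$ | [AKMR26], reproved here |

*Table 1: Known bounds for the diameter of weighted planar graphs.*

To our knowledge, theirs is the only proof for digraphs. It builds two new structures on top of Thorup's approximate distance oracle [Tho04], which is itself a substantial result. This suggests the following question.

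**Question 1.** Does near-linear diameter approximation in planar digraphs have a short, elementary proof?

**Our results.** We give such a proof for both theorems of [AKMR26]. The *two-sided eccentricity* $\mathrm{ecc}(u)$ is the largest distance from or to $u$.

**Theorem 1 (Diameter).** *Let $\varepsilon>0$. The diameter of an $n$-vertex planar digraph with nonnegative weights can be $(1+\varepsilon)$-approximated deterministically in $O(n\log^{O(1/\varepsilon)}n)$ time.*

**Theorem 2 (Eccentricities).** *Let $\varepsilon>0$. Given an $n$-vertex planar digraph with nonnegative weights, one can compute deterministically, in $O(n\log^{O(1/\varepsilon)}n)$ time, values $E(u)$ such that $\mathrm{ecc}(u)\le E(u)\le(1+\varepsilon)\,\mathrm{ecc}(u)$ for all vertices $u$.*

Taking $\max_u E(u)$ gives Theorem 1, and $\min_u E(u)$ approximates the two-sided radius.

**Techniques.** We keep three ideas from [AKMR26]. We recurse on vertex sets while one shortest-path tree stays fixed, we split a distance into two monotone terms along a separator, and we run binary searches on approximate values of these terms. The proof differs in three ways.

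1. *One dominance test replaces the portal analysis.* The algorithm of [AKMR26] enumerates the interleavings of two portal lists, pairs every portal with a successor, and asks a range-maximum query for each possible optimal portal. We fix a target distance $t$ and index separator positions by distance budgets. Budget $j$ of the source is always paired with budget $t-j$ of the destination, so neither the interleaving nor the optimal portal matters. This is the main simplification.
2. *The separators come from cutting one tree at balanced edges.* The pieces shrink by themselves, so the three-path separators and reduced cotrees of [AKMR26] are not needed.
3. *No oracle or range-searching structure is imported.* Additive distance estimates suffice, and we compute them on the same hierarchy with Dijkstra's algorithm, without rounding the weights.

**Related work.** Separating a planar graph by a fundamental cycle goes back to Lipton and Tarjan [LT79]. Our dominance test is a budgeted form of Thorup's test for reachability through a path [Tho04]. Path positions indexed by budgets also appear in the labeling scheme of [BCGMW25]. Range searching was applied to diameter problems in [CK09, AVW16]. We replace it by the standard reduction of comparisons to equalities of binary prefixes (see, for example, [LT05]), which amounts to an unrolled range tree.

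Our distance estimates are hub labels in the sense of [CHKZ03]. Their construction adapts Thorup's divide-and-conquer computation of portals [Tho04], and we claim no novelty for that method. Similar recursions are used for offline incremental shortest paths [GK25, MMNNS25].

**Organization.** Section 2 fixes notation and states two auxiliary lemmas. Section 3 explains the idea. Sections 4 and 5 give the data structure and the algorithm. Appendices A and B prove the auxiliary lemmas.

## 2 Preliminaries

Let $G$ be a planar digraph with vertex set $V$, $|V|=n\ge4$, and nonnegative real weights, without loops or parallel arcs. We write $\delta$ for distances in $G$, $\delta_H$ for distances in another digraph $H$, and $[m]=\{1,\dots,m\}$. As in [AKMR26], we take $\varepsilon\le1$ and charge unit cost for arithmetic and comparisons. Logarithms are binary. If $G$ is not strongly connected, every eccentricity is infinite, so assume that it is.

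Set $k=\lceil16/\varepsilon\rceil$. Fix a vertex $r$ and compute $\mathrm{ecc}(r)$ with two runs of Dijkstra's algorithm. By the triangle inequality, every distance is at most $2\,\mathrm{ecc}(u)$, for any vertex $u$. Thus, if $\mathrm{ecc}(r)=0$, all eccentricities are zero. Otherwise we scale the weights so that $\mathrm{ecc}(r)=k/2$. Then
$$
\delta(u,v)\le k\quad\text{and}\quad \mathrm{ecc}(u)\ge k/4\ge 4/\varepsilon\qquad\text{for all }u,v\in V. \tag{1}
$$
It therefore suffices to overestimate every eccentricity by at most $4$.

### 2.1 A Separator Hierarchy

A *track* is a sequence of vertices $p_1,\dots,p_m$, in which no vertex occurs more than twice, together with numbers $L_1,\dots,L_m\in[0,3k]$ such that
$$
\delta(p_i,p_{i'})\le L_{i'}-L_i\qquad\text{whenever } i\le i'.
$$
Every subsequence of a track is a track. For a vertex $v$ and $i\in[m]$, put
$$
f_v(i)=\delta(v,p_i)-L_i,\qquad g_v(i)=L_i+\delta(p_i,v). \tag{2}
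$$
By the triangle inequality, $f_v$ is nonincreasing and $g_v$ is nondecreasing. The sum $f_u(i)+g_v(i)$ is the length of a shortest walk from $u$ to $v$ through $p_i$.

**Lemma 1 (Hierarchy).** *In $O(n\log n)$ time one can compute a binary tree of depth $O(\log n)$ whose nodes are vertex sets, called clusters, with the following properties.*

1. *The root is $V$, the leaves are singletons, and every non-leaf cluster is the disjoint union of its two children.*
2. *Every cluster with children $A,B$ has a track that meets every path of $G$ containing a vertex of $A$ and a vertex of $B$.*

*The tracks are stored implicitly. The length of a track, an entry $(p_i,L_i)$, or the positions of a given vertex on it can be retrieved in $O(\log n)$ time.*

A track may contain vertices outside its cluster. The proof is in Appendix A.

### 2.2 Distance Estimates

**Lemma 2 (Estimates).** *After $O(kn\log^4n)$ preprocessing time, one can compute for any $u,v\in V$, in $O(k^2\log^4n)$ time, a value $\tilde\delta(u,v)$ with $\delta(u,v)\le\tilde\delta(u,v)\le\delta(u,v)+1$.*

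In [AKMR26], estimates of this kind are obtained by citing Thorup's oracle. Appendix B gives a direct proof.

## 3 Technical Overview

Consider a cluster with children $A,B$, and let $u\in A$ and $v\in B$. A shortest path from $u$ to $v$ meets the track of the cluster, so
$$
\delta(u,v)=\min_{i\in[m]}\bigl(f_u(i)+g_v(i)\bigr). \tag{3}
$$
Suppose for a moment that all these values are integers and are known exactly. Then $\delta(u,v)\le t$ if and only if $t$ can be split into budgets $j$ and $t-j$ so that some position $i$ satisfies both $f_u(i)\le j$ and $g_v(i)\le t-j$.

By monotonicity, the first condition holds on a suffix of the track, starting at some position $x_u(j)$. The second holds on a prefix, ending at some position $y_v(t-j)$. A suffix misses a prefix exactly when it starts after the prefix ends. Hence
$$
\delta(u,v)>t\quad\Longleftrightarrow\quad x_u(j)>y_v(t-j)\ \text{ for every } j.
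$$
Only $O(k)$ budgets $j$ matter. So, for each of the $k$ targets $t$, being far apart is a dominance relation between a vector of $u$ and a vector of $v$ in $O(k)$ dimensions. We show next that real values and estimated distances add only a constant error.

## 4 The Data Structure

Fix a non-leaf cluster $X$, its track $p_1,\dots,p_m$, and an ordering $(A,B)$ of its children.

**Lemma 3 (Far vertices).** *In $|X|\log^{O(k)}n$ time one can build a structure that, given $t\in[k]$, returns within the same time bound a set $\mathrm{Far}(A,B,t)\subseteq X$ such that:*

1. *every vertex in the set has eccentricity greater than $t-1$;*
2. *if $u\in A$, $v\in B$, and $\delta(u,v)>t+2$, then both $u$ and $v$ are in the set.*

**Construction.** For every $v\in X$ and every integer $j$ with $|j|\le4k$, we store positions $x_v(j)\in\{1,\dots,m+1\}$ and $y_v(j)\in\{0,\dots,m\}$ such that, for all $i\in[m]$,
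$$
\begin{aligned}
i\ge x_v(j)&\ \Rightarrow\ f_v(i)\le j+1, &\qquad i<x_v(j)&\ \Rightarrow\ f_v(i)>j,\\
i\le y_v(j)&\ \Rightarrow\ g_v(i)\le j+1, &\qquad i>y_v(j)&\ \Rightarrow\ g_v(i)>j.
\end{aligned} \tag{4}
$$
To find $x_v(j)$, call $i\in[m]$ *low* if $\tilde\delta(v,p_i)-L_i\le j+1$, and *high* otherwise. By Lemma 2, a low position has $f_v(i)\le j+1$ and a high position has $f_v(i)>j$. Declare $0$ high and $m+1$ low. A binary search that keeps its left end high and its right end low stops at a high position $x-1$ and a low position $x$. Since $f_v$ is nonincreasing, $x_v(j)=x$ satisfies (4).

For $y_v(j)$, call $i$ low if $L_i+\tilde\delta(p_i,v)\le j+1$, and declare $0$ low and $m+1$ high. Binary search finds a low position $y$ followed by a high one. Since $g_v$ is nondecreasing, $y_v(j)=y$ satisfies (4).

**Query.** Let $J=\{-3k,\dots,k\}$. Call a pair $(u,v)\in A\times B$ *$t$-far* if
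$$
x_u(j)>y_v(t-j)\qquad\text{for all } j\in J.
$$
The query returns all vertices that belong to a $t$-far pair.

To find them, write all positions in binary with $\ell=\lceil\log(2n+2)\rceil$ bits. We have $x>y$ if and only if, for some string $\sigma$, the string $\sigma1$ is a prefix of $x$ and $\sigma0$ is a prefix of $y$. Accordingly, call a tuple of strings $(\sigma_j)_{j\in J}$

- a *key of $u\in A$* if $\sigma_j1$ is a prefix of $x_u(j)$ for all $j$, and
- a *key of $v\in B$* if $\sigma_j0$ is a prefix of $y_v(t-j)$ for all $j$.

A pair is $t$-far exactly when its two vertices share a key. We list the keys of all vertices and sort them. Whenever a key has owners in both $A$ and $B$, we report all its owners.

*Proof of Lemma 3.* For the first property, let $(u,v)$ be $t$-far. Let $i$ attain the minimum in (3), and let $j=\lceil f_u(i)\rceil$. By (1) and (2), $j\in J$. Since $f_u(i)\le j$, (4) gives $i\ge x_u(j)>y_v(t-j)$, and therefore $g_v(i)>t-j$. Thus
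$$
\delta(u,v)=f_u(i)+g_v(i)>(j-1)+(t-j)=t-1,
$$
so both $u$ and $v$ have eccentricity greater than $t-1$.

For the second property, suppose that $(u,v)$ is not $t$-far. Then $x_u(j)\le y_v(t-j)$ for some $j\in J$. The position $i=x_u(j)$ lies in $[m]$, and (4) gives
$$
\delta(u,v)\le f_u(i)+g_v(i)\le(j+1)+(t-j+1)=t+2.
$$

The construction uses $O(k\log n)$ estimates and track entries per vertex. A query sorts at most $|X|\,\ell^{4k+1}$ keys of $O(k\log n)$ bits each. Both take $|X|\log^{O(k)}n$ time. ∎

## 5 $(1+\varepsilon)$-Approximation Algorithm for Eccentricities

We now prove Theorem 2.

**Preprocessing.** Scale the weights as in Section 2. Build the hierarchy of Lemma 1 and the estimates of Lemma 2.

**The algorithm.** For every non-leaf cluster, both orderings $(A,B)$ of its children, and every $t\in[k]$, compute $\mathrm{Far}(A,B,t)$. Let $t(u)$ be the largest $t$ for which $u$ is reported, or $0$ if it is never reported. Return $E(u)=t(u)+3$.

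**Lemma 4 (Correctness).** *Every vertex $u$ satisfies $\mathrm{ecc}(u)\le E(u)\le\mathrm{ecc}(u)+4$.*

*Proof.* We have $\mathrm{ecc}(u)>t(u)-1$, by Lemma 3(1) if $t(u)>0$ and trivially otherwise. This gives the upper bound.

Suppose that $\mathrm{ecc}(u)>t(u)+3$, and let $t=t(u)+1$. Then $t\in[k]$ by (1), and some $v\ne u$ has $\delta(u,v)>t+2$ or $\delta(v,u)>t+2$. The deepest cluster containing both $u$ and $v$ has them in different children. By Lemma 3(2), one of the two orderings of these children reports $u$ for the target $t>t(u)$, a contradiction. ∎

**Lemma 5 (Running time).** *The algorithm takes $O(n\log^{O(1/\varepsilon)}n)$ time.*

*Proof.* The preprocessing takes $O(kn\log^4n)$ time. A cluster $X$ requires two structures and $2k$ queries, which take $|X|\log^{O(k)}n$ time in total. The cluster sizes sum to $O(n\log n)$, and $k=O(1/\varepsilon)$. ∎

Every step is deterministic, and $4\le\varepsilon\,\mathrm{ecc}(u)$ by (1). Undoing the scaling proves Theorem 2, and hence Theorem 1.

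## Appendix A: The Separator Hierarchy

We use two standard facts. First, a simple planar graph on at least three vertices can be extended in linear time to a plane triangulation on the same vertices. Second, given a spanning tree of a connected plane graph, the duals of the non-tree edges form a spanning tree of the dual graph, called the *cotree*.

*Proof of Lemma 1.* Triangulate the underlying undirected graph of $G$, and let $T$ be a shortest-path tree of $G$ from $r$. Take the cotree of $T$, and attach every $v\in V$ as a new leaf to one face incident to $v$. The result is a tree $K$ with $O(n)$ nodes and maximum degree at most $6$.

**Tracks.** Every edge $e$ of $K$ splits $V$ into two sides, according to the components of $K-e$. We claim that two root paths of $T$ together meet every path of $G$ that visits both sides.

If $e$ is the edge at a leaf $v\in V$, take the root path to $v$ twice. Otherwise $e$ is dual to a non-tree edge $ab$, and we take the root paths to $a$ and $b$. They contain all vertices of the cycle $C$ that $ab$ closes in $T$. Since $e$ is the only cotree edge crossing $C$, it separates the faces inside $C$ from those outside. So one side of $V$ lies inside or on $C$, and the other lies outside or on $C$. The claim follows from the Jordan curve theorem.

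Concatenate the two root paths. Give a vertex $p$ the number $L=\delta(r,p)$ on the first path and $L=2k+\delta(r,p)$ on the second. Within one path, the increase in $L$ equals the distance. From the first path to the second, it is at least $k$. By (1), this sequence is a track.

We store a track by the last vertices of its two paths. With depths in $T$ and pointers from every vertex to its $2^h$-th ancestors, computed once in $O(n\log n)$ time, each required retrieval takes $O(\log n)$ time.

**Clusters.** A subtree of $K$ with $s\ge2$ nodes has a centroid, that is, a node whose removal leaves components of size at most $s/2$, and it can be found in $O(s)$ time. The largest of these components has at least $(s-1)/6\ge s/12$ nodes. Cut the edge $e$ that joins it to the centroid, and recurse on both parts. Starting from $K$, this recursion has depth $O(\log n)$ and takes $O(n\log n)$ time.

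The cluster of a subtree is the set of elements of $V$ in it, and its track is the track of the cut edge $e$. Its two children lie on different sides of $e$, which gives the second property. Finally, discard empty clusters, and replace every cluster that has only one remaining child by that child. ∎

## Appendix B: Computing the Distance Estimates

*Proof of Lemma 2.* Every vertex $v$ receives a list of *records* $(p,\alpha,\beta)$ with $\alpha\ge\delta(v,p)$ and $\beta\ge\delta(p,v)$. We set $\tilde\delta(u,u)=0$. For $u\ne v$, we let $\tilde\delta(u,v)$ be the minimum of $\alpha+\beta'$ over all records $(p,\alpha,\beta)$ of $u$ and $(p,\alpha',\beta')$ of $v$ with the same $p$. This value is never below $\delta(u,v)$.

**The records.** For every non-leaf cluster $X$, delete from its track the entries outside $X$, and renumber the rest as $p_1,\dots,p_m$. Skip $X$ if nothing remains. Form $H_0$ from $G[X]$ by adding

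- *track arcs* $p_i\to p_{i+1}$ of weight $L_{i+1}-L_i$, and
- arcs of weight $k$ in both directions between $p_1$ and every other vertex of $X$.

For a strongly connected digraph $H$ containing the track arcs from position $a$ to position $c$, define $f^H_v$ and $g^H_v$ on $[a,c]$ as in (2), with $\delta_H$ in place of $\delta$. These functions are again monotone. The *variation* of $v$ on $[a,c]$ in $H$ is the sum of two nonnegative terms,
$$
\bigl(f^H_v(a)-f^H_v(c)\bigr)+\bigl(g^H_v(c)-g^H_v(a)\bigr).
$$
We call $\mathrm{Label}(H_0,1,m)$, where $\mathrm{Label}(H,a,c)$ does the following.

1. Let $b=\lfloor(a+c)/2\rfloor$. For each $p\in\{p_a,p_b,p_c\}$, run Dijkstra's algorithm to and from $p$ in $H$. Give every vertex $v$ of $H$ the record $(p,\delta_H(v,p),\delta_H(p,v))$, and add arcs $v\to p$ and $p\to v$ with these weights to $H$. This changes no distance in $H$.
2. If $c-a\ge2$, call $\mathrm{Label}(H',a',c')$ for each half $[a',c']\in\{[a,b],[b,c]\}$. Here $H'$ is the subgraph of $H$ induced by $p_{a'},\dots,p_{c'}$ and the vertices whose variation on $[a',c']$ in $H$ exceeds $1$.

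No arc is ever shorter than the distance in $G$ from its tail to its head, so the records are valid. Because of the arcs added in Step 1, every vertex of $H'$ has the same distances to and from $p_{a'}$ and $p_{c'}$ as in $H$. Hence $H'$ is strongly connected, and its vertices have the same variation on $[a',c']$ in $H'$ as in $H$.

**Accuracy.** Consider a call $\mathrm{Label}(H,a,c)$ and a path $\pi$ in $H$ from $u$ to $v$, of length $d$, that visits $p_i$ for some $i\in[a,c]$. We show by induction on $c-a$ that $\tilde\delta(u,v)\le d+1$.

If $c-a\le1$, the records for $p_i$ give $\tilde\delta(u,v)\le d$. Otherwise let $[a',c']$ be a half containing $i$. If $\pi$ lies in the corresponding graph $H'$, we apply induction. If not, $\pi$ contains a vertex $z$ whose variation on $[a',c']$ is at most $1$. When $z$ precedes $p_i$ on $\pi$, the records for $p_{a'}$ give
$$
\tilde\delta(u,v)\le\delta_H(u,z)+f^H_z(a')+g^H_v(a')\le\delta_H(u,z)+f^H_z(i)+1+g^H_v(i)\le d+1.
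$$
When $z$ follows $p_i$, the records for $p_{c'}$ give
$$
\tilde\delta(u,v)\le f^H_u(c')+g^H_z(c')+\delta_H(z,v)\le f^H_u(i)+g^H_z(i)+1+\delta_H(z,v)\le d+1.
$$
This completes the induction.

Now let $\pi$ be a shortest path in $G$ from $u$ to $v\ne u$, and let $X$ be the deepest cluster containing all its vertices. Then $\pi$ lies in $G[X]$ and visits both children of $X$. By Lemma 1 it meets the track of $X$, necessarily at a vertex of $X$. Applying the bound to the initial call for $X$ gives $\tilde\delta(u,v)\le\delta(u,v)+1$.

**Total time.** Fix a cluster $X$ and a vertex $v\in X$. Distances in $H_0$ are at most $2k$, so the variation of $v$ in the initial call is at most $2(2k+3k)=10k$. The variation on an interval is the sum of the variations on its halves, and passing to $H'$ preserves it. Hence, at each recursion depth, the variations of $v$ in the calls containing $v$ sum to at most $10k$.

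It follows that at most $10k$ calls at one depth keep $v$ because of its variation. At most four more keep it as a track vertex, since it has at most two positions and each lies in at most two intervals of that depth. There are $O(\log n)$ depths, and $v$ lies in $O(\log n)$ clusters. So $v$ takes part in $O(k\log^2n)$ calls and receives $O(k\log^2n)$ records. Trying all pairs of records answers a query in $O(k^2\log^4n)$ time.

In each call, charge to $v$ its outgoing arcs of $G$, its outgoing track arcs, and the $O(\log n)$ other arcs added for it in $H_0$ and along the recursion. The graphs of all calls then have total size
$$
O(k\log^2n)\cdot\sum_{v\in V}\bigl(\deg_G(v)+\log n\bigr)=O(kn\log^3n),
$$
so all calls together take $O(kn\log^4n)$ time. This also covers restricting each track to its cluster $X$, which takes $O(|X|\log n)$ time by retrieving and sorting the positions of the vertices of $X$. ∎
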